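\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the sharp oracle inequality\\
in a regression model with non-Gaussian\\ Ornstein--Uhlenbeck noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
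\maketitle

\begin{abstract}
Konev and Pergamenshchikov proved a sharp non-asymptotic oracle inequality for
estimating a periodic function in non-Gaussian Ornstein--Uhlenbeck noise. This
paper gives a short self-contained proof. The noise is transferred to its
driving L\'evy process by an $\cL_2$ contraction, and the required fourth moment
bound then follows from Bessel's inequality. The underlying oracle inequality
for semimartingale noise is derived from a single variance estimate. The
resulting constants are smaller, and the driving process may be any centred
L\'evy process with a finite fourth moment.
\end{abstract}

\noindent{\sl Keywords}: Model selection; Sharp oracle inequality; Robust risk;
Ornstein--Uhlenbeck process; L\'evy process.

\medskip
\noindent{\sl AMS Subject Classifications}: 62G08, 62G05.

\section{Introduction}\label{sec:In}

Suppose that a $1$-periodic function $S\in\cL_2[0,1]$ is observed during a whole
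number $n\ge1$ of periods through the process
\begin{equation}\label{In.1}
\dd y_t=S(t)\,\dd t+\dd\xi_t,\qquad 0\le t\le n .
\end{equation}
The noise $\xi$ is a semimartingale, and its law $Q$ is known only to lie in a
family $\cQ_n$. We write $\|\cdot\|$ for the norm of $\cL_2[0,1]$, and
$\|\cdot\|_n$, $(\cdot,\cdot)_n$ for the norm and inner product of $\cL_2[0,n]$.
The integrals $I_n(f)=\int_0^n f\,\dd\xi$, $f\in\cL_2[0,n]$, are assumed to
exist and to satisfy
\begin{equation}\label{In.2}
\E_Q I_n(f)=0,\qquad \E_Q I_n^2(f)\le\sigma_Q\|f\|_n^2
\end{equation}
with a constant $\sigma_Q$. An estimate $\wh S$ has the quadratic and robust risks
\[
\cR_Q(\wh S,S)=\E_{Q,S}\|\wh S-S\|^2,\qquad
\cR^*_n(\wh S,S)=\sup_{Q\in\cQ_n}\cR_Q(\wh S,S).
\]

An oracle inequality compares the risk of an estimate selected from a family
with the least risk in that family. It is called sharp if the leading factor can
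be brought close to one. For criteria of the type introduced by Mallows
\cite{Ma}, asymptotic optimality under independent errors was proved by Li
\cite{Li}. Non-asymptotic bounds were obtained by Kneip \cite{Kn} and by
Cavalier, Golubev, Picard and Tsybakov \cite{CGPT}. Galtchouk and
Pergamenshchikov \cite{GaPe} treated heteroscedastic regression. Konev and
Pergamenshchikov \cite{KP09} carried that procedure over to \eqref{In.1} under
two moment conditions on the noise, $\bC_1)$ and $\bC_2)$ below.

The main theorem of their subsequent paper \cite[Theorem~3.2]{KP} is the oracle
inequality for Ornstein--Uhlenbeck noise with compound Poisson jumps. (We use
the numbering of the arXiv version.) Its constants remain bounded both as
$n\to\infty$ and as the mean reversion vanishes. The proof quotes the general
inequality from \cite{KP09} and verifies $\bC_1)$ and $\bC_2)$. For $\bC_2)$ it
applies the It\^o formula to products of stochastic integrals, conditions on the
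jump times, and solves a chain of differential equations for mixed moments,
which are then estimated in eight lemmas. The later papers \cite{PP,PPP} admit
general L\'evy measures with a finite eighth moment, and the analysis in
\cite{PP} again starts from the It\^o formula for products. See also the survey
\cite{PPs}.

Our aim is a direct proof of this theorem, including the part taken from
\cite{KP09}. We write $I_n(f)=\int_0^nKf\,\dd u$, where $u$ is the driving
L\'evy process, and use an exact expression for $\|f\|_n^2-\|Kf\|_n^2$. Summing
this expression over the basis gives $\bC_1)$. Its sign shows that $K$ is a
contraction, so Bessel's inequality controls whole rows of the covariance matrix
in $\bC_2)$. The individual covariances, which cause the difficulty in
\cite{KP}, never have to be estimated. For the general inequality we compare
both the loss and the criterion with one non-random function. The two errors
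have the same form, and one lemma bounds both.

The separate tools are known. Passing from a moving average to its driving
process is standard; see \cite{BBPV}. The contraction property is a
finite-interval form of the bound $|i\omega/(i\omega-a)|\le1$ for a high-pass
filter. The fourth moment formula for L\'evy integrals can be found in
\cite[Section~3]{CoLi} and \cite[Lemma~4.1]{NiPe}; we include its short proof.
Measuring the errors of the loss and of the criterion against the risk is the
scheme of \cite{Li,CGPT}. The random index is handled by a sum of normalized
squares, as in \cite{KP09}. The procedure and the conditions are those of
\cite{KP09,KP}.

Section~\ref{sec:Ex} describes the noise, and Section~\ref{sec:Mo} contains the
procedure and the statements. Two facts on stochastic integrals are proved in
Section~\ref{sec:Ou}, and the oracle inequalities in Section~\ref{sec:Pr}. These
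two sections form the whole proof. Section~\ref{sec:Ef} recalls how robust
efficiency follows.

\section{Non-Gaussian Ornstein--Uhlenbeck process}\label{sec:Ex}

Let $u$ be a non-zero centred L\'evy process with L\'evy measure $\Pi$ and
$\E u_1^4<\infty$. The second and fourth cumulants of $u_1$ are
\[
\varrho^*=\E u_1^2>0,\qquad \varrho_3=\int x^4\,\Pi(\dd x)\ge0 .
\]
The noise of interest is the solution of
\begin{equation}\label{Ex.1}
\dd\xi_t=a\xi_t\,\dd t+\dd u_t,\qquad \xi_0=0,\qquad a\le0 .
\end{equation}
The case studied in \cite{KP} is
\begin{equation}\label{Ex.2}
u_t=\varrho_1w_t+\varrho_2\sum_{j=1}^{N_t}Y_j .
\end{equation}
Here the standard Brownian motion $w$, the Poisson process $N$ of intensity
$\lambda$ and the i.i.d.\ sequence $(Y_j)$ are independent, with $\E Y_1=0$,
$\E Y_1^2=1$ and $\E Y_1^4<\infty$. Thus
$\varrho^*=\varrho_1^2+\lambda\varrho_2^2$ and
$\varrho_3=\lambda\varrho_2^4\,\E Y_1^4$. The parameters there are subject to
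\begin{equation}\label{Ex.3}
-a_{\max}\le a\le0,\qquad
0<\varrho^*_{\min}\le\varrho^*\le\varrho^*_{\max},
\end{equation}
and to an upper bound on $\lambda$, which we shall not need.

\section{Model selection}\label{sec:Mo}

We use the trigonometric basis $\phi_1=1$, $\phi_{2k}(t)=\sqrt2\cos2\pi kt$,
$\phi_{2k+1}(t)=\sqrt2\sin2\pi kt$, $k\ge1$. The functions $e_j=\phi_j/\sqrt n$
are orthonormal in $\cL_2[0,n]$. The empirical counterpart of
$\theta_j=\int_0^1S\phi_j\,\dd t$ is
\begin{equation}\label{Mo.1}
\wh\theta_j=\frac1n\int_0^n\phi_j\,\dd y=\theta_j+\frac{\xi_{j,n}}{\sqrt n},
\qquad \xi_{j,n}=I_n(e_j).
\end{equation}
For a sequence $x$, let $|x|$ be its $\ell_2$ norm and $\#(x)$ the number of its
non-zero terms. The two moment conditions are as follows.

\medskip
\noindent$\bC_1)$ {\it For some constant $\varsigma_Q>0$,}
\[
\bL_{1,n}(Q)=\sup_{x\in[-1,1]^\infty,\ \#(x)\le n}\,
\Big|\sum_jx_j(\E_Q\xi_{j,n}^2-\varsigma_Q)\Big|<\infty .
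\]
\noindent$\bC_2)$ {\it The squares $\xi_{j,n}^2$ satisfy}
\[
\bL_{2,n}(Q)=\sup_{|x|\le1,\ \#(x)\le n}\,
\Var_Q\Big(\sum_jx_j\xi_{j,n}^2\Big)<\infty .
\]

Let $\Gamma$ be a set of $\nu<\infty$ weight sequences $\gamma=(\gamma_j)$ with
$0\le\gamma_j\le1$ and $0<\#(\gamma)\le n$, and put
$\mu=\max_{\gamma\in\Gamma}\#(\gamma)$. Each $\gamma$ defines the estimate
$\wh S_\gamma=\sum_j\gamma_j\wh\theta_j\phi_j$. Given $\rho>0$ and an arbitrary
estimate $\wh\sigma_n$ of $\varsigma_Q$, let $\wh\gamma$ be any measurable
minimizer over $\Gamma$ of
\begin{equation}\label{Mo.2}
J_n(\gamma)=\sum_j\gamma_j^2\wh\theta_j^2
-2\sum_j\gamma_j\Big(\wh\theta_j^2-\frac{\wh\sigma_n}{n}\Big)
+\rho\,\frac{\wh\sigma_n|\gamma|^2}{n}.
\end{equation}
The selected estimate is $\wh S_*=\wh S_{\wh\gamma}$. We put
\[
V_Q=\sigma_Q+\frac{\bL_{2,n}(Q)}{\varsigma_Q},\qquad
\Delta_Q=\E_{Q,S}|\wh\sigma_n-\varsigma_Q| .
\]

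\begin{theorem}\label{Th.1}
Under \eqref{In.2}, $\bC_1)$ and $\bC_2)$, for all $n\ge1$ and $0<\rho<1$,
\begin{equation}\label{Mo.3}
\begin{split}
\cR_Q(\wh S_*,S)\le{}&\frac{(1+\rho)^2}{1-\rho}
\min_{\gamma\in\Gamma}\cR_Q(\wh S_\gamma,S)\\
&+\frac{1}{(1-\rho)n}
\Big(\frac{2\nu V_Q}{\rho}+8\bL_{1,n}(Q)+6\mu\Delta_Q\Big).
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}\label{Th.2}
The process \eqref{Ex.1} satisfies \eqref{In.2}, $\bC_1)$ and $\bC_2)$ with
$\sigma_Q=\varsigma_Q=\varrho^*$ and, for all $n\ge1$,
\begin{equation}\label{Mo.4}
\bL_{1,n}(Q)\le(1+|a|+a^2)\varrho^*,\qquad
\bL_{2,n}(Q)\le2(\varrho^*)^2+8\varrho_3 .
\end{equation}
In particular, \eqref{Mo.3} holds for this noise, and
$V_Q\le3\varrho^*+8\varrho_3/\varrho^*$.
\end{theorem}

To state the main theorem of \cite{KP} in its original form we need the
constants used there:
\begin{gather*}
\lambda_2=\varrho_1^2\varrho^*+\lambda\varrho_2^2,\qquad
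\bD_1^*=4\lambda\varrho_1^2+7\lambda^2\varrho_2^2,\qquad
\bD_2^*=4\varrho_1^2\varrho^*+\varrho_2^2\bD_1^*+23\lambda_2,\\
\bM^*=4\varrho_1^2+\varrho_2^2\bD_1^*+80\lambda_2+12\bD_2^*+21\varrho_3,\\
\bL_1^*=2\big(1+a_{\max}(a_{\max}+1)\big)\varrho^*_{\max}.
\end{gather*}

\begin{corollary}[{\cite[Theorem~3.2]{KP}}]\label{Co.1}
For the noise \eqref{Ex.1}--\eqref{Ex.3}, all $n\ge1$ and $0<\rho<1/3$,
\begin{equation}\label{Mo.5}
\cR_Q(\wh S_*,S)\le\frac{1+3\rho-2\rho^2}{1-3\rho}
\min_{\gamma\in\Gamma}\cR_Q(\wh S_\gamma,S)
+\frac1n\Big(\Psi_Q+\frac{6\mu\Delta_Q}{1-3\rho}\Big),
\end{equation}
where $\varsigma_Q=\varrho^*$ and
\begin{equation}\label{Mo.6}
\Psi_Q=\frac{6\varrho^*_{\max}\nu+4\varrho^*_{\max}\bL_1^*+56\nu\bM^*}
{\varrho^*_{\min}\,\rho(1-3\rho)} .
\end{equation}
\end{corollary}

These three statements are proved in Section~\ref{sec:Pr}. For the robust risk
the conditions have to be uniform in $Q$. Call a sequence \emph{slow} if it is
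$O(n^\delta)$ for every $\delta>0$.

\medskip
\noindent$\bH_0)$ {\it There are positive constants $\sigma^*,\varsigma_*,
\varsigma^*$ and a slow sequence $l_n$ such that, for all $n$ and $Q\in\cQ_n$,}
\[
\sigma_Q\le\sigma^*,\qquad \varsigma_*\le\varsigma_Q\le\varsigma^*,\qquad
\bL_{1,n}(Q)+\bL_{2,n}(Q)\le l_n .
\]

Taking the supremum over $Q$ in \eqref{Mo.3} gives the following sharper form of
\cite[Theorem~3.3]{KP}.

\begin{corollary}\label{Co.2}
Under $\bH_0)$, for all $n\ge1$ and $0<\rho<1$,
\begin{equation}\label{Mo.7}
\begin{split}
\cR_n^*(\wh S_*,S)\le{}&\frac{(1+\rho)^2}{1-\rho}
\min_{\gamma\in\Gamma}\cR^*_n(\wh S_\gamma,S)\\
&+\frac{1}{(1-\rho)n}\Big(\frac{2\nu(\sigma^*+l_n/\varsigma_*)}{\rho}
+8l_n+6\mu\sup_{Q\in\cQ_n}\Delta_Q\Big).
\end{split}
\end{equation}
\end{corollary}

\begin{remark}
By \eqref{Mo.4}, condition $\bH_0)$ holds for every family of processes
\eqref{Ex.1} which satisfies \eqref{Ex.3} and on which $\varrho_3$ is bounded.
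The boundary case $a=0$ and infinite L\'evy measures are included.
\end{remark}

\section{Stochastic integrals with respect to the process \eqref{Ex.1}}
\label{sec:Ou}

Write $U(g)=\int_0^ng\,\dd u$ for $g\in\cL_2[0,n]$. This variable is centred,
and $\E U^2(g)=\varrho^*\|g\|_n^2$. Define a linear operator $K$ on $\cL_2[0,n]$
by
\begin{equation}\label{Ou.1}
Kf=f+ah,\qquad\text{where}\quad h(s)=\int_s^ne^{a(t-s)}f(t)\,\dd t .
\end{equation}

\begin{proposition}\label{Pr.1}
For every $f\in\cL_2[0,n]$ one has $I_n(f)=U(Kf)$ and
\begin{equation}\label{Ou.2}
\|f\|_n^2-\|Kf\|_n^2=a^2\|h\|_n^2+|a|\,h^2(0).
\end{equation}
In particular, $K$ is a contraction. Moreover, $\sup|Kf|\le2\sup|f|$.
\end{proposition}

\begin{proof}
The function $h$ is absolutely continuous, $h(n)=0$, and $h'=-f-ah=-Kf$ almost
everywhere. Since $\xi_0=0$, integration by parts gives
\[
0=\int_0^nh\,\dd\xi+\int_0^nh'\xi\,\dd t=U(h)-\int_0^nf\xi\,\dd t .
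\]
Therefore $I_n(f)=U(f)+a\int_0^nf\xi\,\dd t=U(Kf)$. To get \eqref{Ou.2},
integrate the identity $f^2=(h'+ah)^2=(Kf)^2+a^2h^2+a(h^2)'$ over $[0,n]$. The
last claim holds because $|a|\int_s^ne^{a(t-s)}\dd t\le1$.
\end{proof}

\begin{proposition}\label{Pr.2}
For bounded measurable functions $f$ and $g$ on $[0,n]$,
\begin{equation}\label{Ou.3}
\Cov\big(U^2(f),U^2(g)\big)
=2(\varrho^*)^2(f,g)_n^2+\varrho_3\int_0^nf^2g^2\,\dd t .
\end{equation}
\end{proposition}

\begin{proof}
The characteristic exponent $\psi$ of $u_1$ is of class $C^4$, and
$\E e^{ivU(f)}=\exp\int_0^n\psi(vf(t))\,\dd t$. For step functions this formula
expresses the independence and stationarity of the increments, and it extends
to bounded $f$ by approximation. Differentiating at $v=0$ shows that the fourth
cumulant of $U(f)$ is $\varrho_3\int_0^nf^4\dd t$, that is,
\[
\E U^4(f)=3(\varrho^*)^2\|f\|_n^4+\varrho_3\int_0^nf^4\,\dd t .
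\]
Replace $f$ by $f+zg$ and compare the coefficients of $z^2$. After division by
$6$ this gives
\[
\E U^2(f)U^2(g)=(\varrho^*)^2\big(\|f\|_n^2\|g\|_n^2+2(f,g)_n^2\big)
+\varrho_3\int_0^nf^2g^2\,\dd t,
\]
which is \eqref{Ou.3}.
\end{proof}

\section{Proofs of the oracle inequalities}\label{sec:Pr}

In this section $n$, $Q$ and $S$ are fixed. We write
$\E,\sigma,\varsigma,V,\Delta,\bL_1,\bL_2$ without these indices.

\subsection{Proof of Theorem~\ref{Th.1}}

In white noise of intensity $\varsigma$, the risk of $\wh S_\gamma$ would be
\[
R(\gamma)=B(\gamma)+P(\gamma),\qquad
B(\gamma)=\sum_{j\ge1}(1-\gamma_j)^2\theta_j^2,\qquad
P(\gamma)=\frac{\varsigma|\gamma|^2}{n}>0 .
\]
We compare both the loss and the criterion with this function. Fix $d$ such
that $\gamma_j=0$ for all $j>d$ and all $\gamma\in\Gamma$.

\begin{lemma}\label{Le.1}
Let $p,q$ be functions on $[0,1]$ with $|p(x)|\le1-x$ and
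$|q(x)|\le\min(1,2x)$, and let
\[
Z(\gamma)=\frac2{\sqrt n}\sum_{j\le d}p(\gamma_j)\theta_j\xi_{j,n}
+\frac1n\sum_{j\le d}q(\gamma_j)(\xi_{j,n}^2-\varsigma).
\]
Then $|\E Z(\gamma)|\le\bL_1/n$ for every $\gamma\in\Gamma$, and
\[
\E|Z(\wh\gamma)|\le\rho\,\E R(\wh\gamma)+\frac Dn,
\qquad\text{where}\quad D=\bL_1+\frac{\nu V}{\rho}.
\]
\end{lemma}

\begin{proof}
The sequence $(q(\gamma_j))$ takes values in $[-1,1]$, has at most $n$ non-zero
terms, and has norm at most $2|\gamma|$. The first sum in $Z(\gamma)$ is
centred, so $\bC_1)$ gives the bound on $\E Z(\gamma)$. Next apply \eqref{In.2}
to the first sum and $\bC_2)$ to the second. By the triangle and Cauchy--Schwarz
inequalities,
\[
\sqrt{\Var Z(\gamma)}\le\frac2{\sqrt n}
\Big(\sqrt{\sigma B(\gamma)}+\sqrt{\bL_2P(\gamma)/\varsigma}\Big)
\le2\sqrt{\frac{VR(\gamma)}{n}} .
\]
Since $|z|\le t+z^2/(4t)$ for $t>0$, we have pointwise
\[
|Z(\wh\gamma)|\le\frac{\bL_1}{n}+\rho R(\wh\gamma)
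+\sum_{\gamma\in\Gamma}\frac{(Z(\gamma)-\E Z(\gamma))^2}{4\rho R(\gamma)} .
\]
Each of the $\nu$ terms of the sum has expectation at most $V/(\rho n)$.
\end{proof}

Let $Z_1$ correspond to $p(x)=-x(1-x)$, $q(x)=x^2$, and let $Z_2$ correspond to
$p(x)=(1-x)^2$, $q(x)=x^2-2x$. The lemma applies to both. Inserting \eqref{Mo.1}
and expanding the squares, we obtain
\begin{align}
\|\wh S_\gamma-S\|^2&=R(\gamma)+Z_1(\gamma),\label{Pr.a}\\
J_n(\gamma)+C&=R(\gamma)+Z_2(\gamma)+\rho P(\gamma)
+\frac{\wh\sigma_n-\varsigma}{n}\sum_j(2\gamma_j+\rho\gamma_j^2),\label{Pr.b}
\end{align}
where $C=\|S\|^2+2n^{-1/2}\sum_{j\le d}\theta_j\xi_{j,n}$ does not depend on
$\gamma$.

Fix $\gamma\in\Gamma$. From \eqref{Pr.a} and the lemma,
\begin{equation}\label{Pr.c}
R(\gamma)\le\cR_Q(\wh S_\gamma,S)+\frac{\bL_1}{n},\qquad
\cR_Q(\wh S_*,S)\le(1+\rho)\,\E R(\wh\gamma)+\frac Dn .
\end{equation}
In \eqref{Pr.b} we have $0\le P\le R$, and the last sum lies in $[0,3\mu]$.
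Therefore $J_n(\wh\gamma)\le J_n(\gamma)$ implies
\[
R(\wh\gamma)\le(1+\rho)R(\gamma)+Z_2(\gamma)-Z_2(\wh\gamma)
+\frac{3\mu}{n}|\wh\sigma_n-\varsigma| .
\]
Take expectations, noting that $\E R(\wh\gamma)\le\max_\Gamma R<\infty$. The
lemma, the first bound in \eqref{Pr.c} and $1+\rho\le2$ give
\[
(1-\rho)\,\E R(\wh\gamma)\le(1+\rho)\cR_Q(\wh S_\gamma,S)
+\frac{D+3\bL_1+3\mu\Delta}{n}.
\]
With this, the second bound in \eqref{Pr.c} becomes
\[
(1-\rho)\cR_Q(\wh S_*,S)\le(1+\rho)^2\cR_Q(\wh S_\gamma,S)
+\frac{2D+6\bL_1+6\mu\Delta}{n}.
\]
Minimizing over $\gamma$ yields \eqref{Mo.3}. \qed

\subsection{Proof of Theorem~\ref{Th.2}}

Proposition~\ref{Pr.1} gives \eqref{In.2} with $\sigma=\varrho^*$. It also shows
that the functions $g_j=Ke_j$ satisfy
\begin{equation}\label{Pr.d}
\xi_{j,n}=U(g_j),\qquad \|g_j\|_n\le1,\qquad g_j^2\le 8/n .
\end{equation}

\emph{Condition $\bC_1)$.} Let $h_j$ be the function $h$ of \eqref{Ou.1} for
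$f=e_j$. If $j\in\{2k,2k+1\}$ with $k\ge1$, then
\[
|h_j(s)|\le\sqrt{\frac2n}\,\Big|\int_s^ne^{a(t-s)+2\pi ikt}\,\dd t\Big|
\le\sqrt{\frac2n}\,\frac{2}{|a+2\pi ik|}\le\sqrt{\frac2n}\,\frac1{\pi k}.
\]
So \eqref{Ou.2} gives $1-\|g_j\|_n^2\le2(a^2+|a|)/(\pi k)^2$ for these $j$.
Take $\varsigma=\varrho^*$ and bound the term $j=1$ by one. Then
\[
\bL_1\le\varrho^*\sum_{j\ge1}\big(1-\|g_j\|_n^2\big)
\le\varrho^*\Big(1+\frac23\,(a^2+|a|)\Big).
\]

\emph{Condition $\bC_2)$.} By \eqref{Ou.3}, the covariances
$c_{ij}=\Cov(\xi_{i,n}^2,\xi_{j,n}^2)$ are
\[
c_{ij}=2(\varrho^*)^2(g_i,g_j)_n^2+\varrho_3\int_0^ng_i^2g_j^2\,\dd t\ \ge0 .
\]
Since $K$ and its adjoint $K^*$ are contractions, Bessel's inequality gives
\[
\sum_j(g_i,g_j)_n^2=\sum_j(K^*Ke_i,e_j)_n^2\le\|K^*Ke_i\|_n^2\le1 .
\]
Let $x$ be supported on a set $A$ of at most $n$ indices. By \eqref{Pr.d},
$\sum_{j\in A}g_j^2\le8$ and $\|g_i\|_n\le1$. Thus
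$\sum_{j\in A}c_{ij}\le2(\varrho^*)^2+8\varrho_3$ for every $i$, and
\[
\Var\Big(\sum_jx_j\xi_{j,n}^2\Big)
\le\sum_{i,j\in A}\frac{x_i^2+x_j^2}{2}\,c_{ij}
\le\big(2(\varrho^*)^2+8\varrho_3\big)|x|^2 .
\]
This proves \eqref{Mo.4}. \qed

\subsection{Proof of Corollary~\ref{Co.1}}

It remains to compare constants. For $0<\rho<1/3$ we have
$(1+\rho)^2\le1+3\rho-2\rho^2$ and $8\le4/\rho$. So \eqref{Mo.3} implies
\eqref{Mo.5} with $\Psi_Q$ replaced by
\begin{equation}\label{Pr.e}
\frac{2\nu V+4\bL_1}{\rho(1-3\rho)} .
\end{equation}
For general noise this is exactly \cite[Theorem~3.1]{KP}. For the noise
\eqref{Ex.1}--\eqref{Ex.3}, the inequalities $\bD_1^*\ge4\lambda\varrho^*$ and
$\lambda_2\ge\varrho_1^2\varrho^*$ show that
$\bM^*\ge4(\varrho^*)^2+21\varrho_3$. Theorem~\ref{Th.2} therefore gives
$V\le\bM^*/\varrho^*_{\min}$. It also gives
$\bL_1\le\bL_1^*\le\varrho^*_{\max}\bL_1^*/\varrho^*_{\min}$. Consequently
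\eqref{Pr.e} does not exceed \eqref{Mo.6}. \qed

\section{Robust asymptotic efficiency}\label{sec:Ef}

For completeness we deduce the efficiency bound \cite[Theorem~6.2]{KP} from
Corollary~\ref{Co.2}. This deduction follows \cite{KP} and is not new.

For an integer $k\ge1$ and $r>0$, let $W_r^k$ be the set of $1$-periodic
functions $S\in C^k$ such that
\[
\sum_{i=0}^k\|S^{(i)}\|^2=\sum_{j\ge1}A_j\theta_j^2\le r,\qquad
A_j=\sum_{i=0}^k(2\pi[j/2])^{2i}.
\]
Choose positive sequences $\rho\to0$ and $\varepsilon\to0$ whose reciprocals are
slow,\footnote{In the arXiv version of \cite{KP} the condition on $\rho$ is
printed as $n^\delta\rho_n\to0$, and $\sigma^*$ is printed as an infimum. We
read these as $n^\delta\rho_n\to\infty$ and a supremum, as the arguments there
require.} and integers $k^*\to\infty$ with $k^*=o(\ln n)$. Let
$\wh\sigma_n=\sum_{\sqrt n<j\le n}\wh\theta_j^2$. Let $\Gamma$ consist of the
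Pinsker-type weights
\[
\gamma_j=\begin{cases}1,&j\le\omega/\ln n,\\
\big(1-(j/\omega)^\beta\big)_+,&j>\omega/\ln n,\end{cases}
\qquad \omega=(\tau_\beta tn)^{1/(2\beta+1)},
\]
where $\tau_\beta=(\beta+1)(2\beta+1)/(\pi^{2\beta}\beta)$,
$\beta\in\{1,\dots,k^*\}$ and
$t\in\{\varepsilon,2\varepsilon,\dots,[\varepsilon^{-2}]\varepsilon\}$.
Since $\pi^{-2k^*}\le\tau_\beta\le1$, for large $n$ all these weights have
$1<\omega\le(n/\varepsilon)^{1/3}\le n$. They are then admissible in
Section~\ref{sec:Mo}.

\begin{theorem}\label{Th.3}
Under $\bH_0)$, this procedure satisfies
\[
\limsup_{n\to\infty}n^{\frac{2k}{2k+1}}\sup_{S\in W_r^k}\cR_n^*(\wh S_*,S)
\le R_k^*:=\big((2k+1)r\big)^{\frac1{2k+1}}
\Big(\frac{\varsigma^*k}{(k+1)\pi}\Big)^{\frac{2k}{2k+1}} .
\]
\end{theorem}

\begin{proof}
All estimates below are uniform in $S\in W_r^k$ and $Q\in\cQ_n$. As
$A_j\ge j^2$, we have $\sum_{j>\sqrt n}\theta_j^2\le r/n$. Expanding
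$\wh\sigma_n$ by \eqref{Mo.1} and using \eqref{In.2}, $\bC_1)$ and $\bC_2)$, we
get
\[
\Delta_Q\le\frac{r+2\sqrt{\sigma^*r}+l_n}{n}
+\frac{\sqrt{l_n}+\varsigma^*}{\sqrt n}.
\]
Since $\mu\le(n/\varepsilon)^{1/3}$, it follows that $\mu\Delta_Q\to0$. Also
$\nu\le k^*/\varepsilon^2$ is slow. The remainder in \eqref{Mo.7} is therefore
$o(n^{-2k/(2k+1)})$, while the leading factor tends to one.

It remains to find one good $\gamma\in\Gamma$. For large $n$ we may take
$\beta=k$ and $t=\varepsilon[r/(\varsigma^*\varepsilon)]\to r/\varsigma^*$. Then
$1-\gamma_j$ vanishes for $j\le\omega/\ln n$ and never exceeds $(j/\omega)^k$.
Because $A_j\sim(\pi j)^{2k}$ and $\omega/\ln n\to\infty$,
\[
B(\gamma)\le\frac{(1+o(1))\,r}{(\pi\omega)^{2k}}
\sim\frac{\varsigma^*\omega}{n}\,\frac{k}{(k+1)(2k+1)} .
\]
Furthermore,
\[
|\gamma|^2\sim\omega\int_0^1(1-x^k)^2\,\dd x=\frac{2k^2\omega}{(k+1)(2k+1)} .
\]
The first bound in \eqref{Pr.c} now gives
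\[
\cR_n^*(\wh S_\gamma,S)\le(1+o(1))\,\frac{\varsigma^*\omega}{n}\,\frac{k}{k+1}
+\frac{l_n}{n}=(R_k^*+o(1))\,n^{-\frac{2k}{2k+1}} .\qedhere
\]
\end{proof}

\begin{remark}
The matching lower bound is classical and, as in \cite{KP}, we quote it. By
Pinsker's theorem \cite{Pi}, the minimax quadratic risk over $W_r^k$ in the
model \eqref{In.1} with $\xi=\sqrt{\varsigma^*}\,w$ is
$(R_k^*+o(1))\,n^{-2k/(2k+1)}$. If $\cQ_n$ contains the law of this noise, no
estimate can improve on Theorem~\ref{Th.3}, and $\wh S_*$ is asymptotically
efficient for the robust risk.
\end{remark}

\end{document}
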